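\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A Short Proof of the Characterization of Cyclic Variation Diminishing Differential Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben Avraham, Sharon, Zarai and Margaliot determined which linear systems with continuous coefficients diminish the cyclic number of sign variations in the strong sense. Their proof passes through all the minors of odd order of the transition matrix. We give a short, self-contained proof that uses no minors. The lower and the upper counts of sign variations are each nonincreasing for an elementary reason, so it is enough to find one intermediate time at which they agree. Irreducibility forces them to agree on any time interval where the sign pattern of the solution is constant. The same argument gives a necessary and sufficient condition for locally integrable coefficients. We also give a short, independent proof of the companion theorem on nonsingular matrices, based on a single Cauchy-Binet expansion.
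\end{abstract}

\section{Introduction}

Arrange the indexes $1,\dots,n$ on a ring, and call $i-1$ and $i+1$ (modulo~$n$) the \emph{neighbors} of~$i$. Let $\Q\subset\R^{n\times n}$ be the set of matrices in which an off-diagonal entry $a_{ij}$ is nonnegative if $j$ is a neighbor of~$i$, and is zero otherwise. These are the Jacobians of cooperative systems with nearest-neighbor coupling. For a ring that is cut into a chain, with positive couplings along the chain, Smillie~\cite{smillie} proved that all bounded trajectories converge. His tool was the number of sign variations in a solution of the variational equation, which has the form
\begin{equation}\label{eq:ltv}
\dot x(t)=A(t)x(t),\qquad t\in(a,b).
\end{equation}
Margaliot and Sontag~\cite{ms} connected this to the earlier work of Schwarz~\cite{schwarz} on linear systems with a totally positive transition matrix. On a ring, the corresponding tool is the \emph{cyclic} number of sign variations, studied by Fusco and Oliva~\cite{fo}, Mallet-Paret and Smith~\cite{mps}, and Smith~\cite{smith}.

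A vector $x$ has a lower and an upper count of cyclic sign variations, $s_c^-(x)\le s_c^+(x)$, which differ in their treatment of zero entries. Ben Avraham, Sharon, Zarai and Margaliot~\cite{bszm} call~\eqref{eq:ltv} a \emph{cyclic variation diminishing differential system}~(CVDDS) if every nontrivial solution satisfies
\[
s_c^+(x(t))\le s_c^-(x(t_0))\quad\text{whenever } a<t_0<t<b .
\]
Their main theorem~\cite[Thm.~6]{bszm} says that a system with continuous coefficients is a CVDDS if and only if~(iff) $A(t)\in\Q$ for all~$t$ and $A(t)$ is irreducible on a dense set of times.

The proof in~\cite{bszm} has four stages. The variation diminishing property~(VDP) is first translated into a condition on the minors of odd order~\cite[Thms.~1 and~2]{bszm}. These minors obey linear equations whose coefficients, the additive compounds of~$A(t)$, are computed and shown to be Metzler. Next, for each odd~$p$ a graph with $\binom np$ nodes is shown to be strongly connected. Finally, a strict positivity criterion for cooperative systems is applied. The later treatments in~\cite{wm,tutorial} also go through compound matrices. The older, direct method follows a solution through the times at which some of its entries vanish. The difficulty there is that several entries may vanish together, and to a high order (see the discussion in~\cite{ms}).

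The proof given here needs none of these stages, and no local analysis of multiple zeros. It consists of the line
\begin{equation}\label{eq:chain}
s_c^+(x(t))\le s_c^+(x(p))=s_c^-(x(p))\le s_c^-(x(t_0)),
\end{equation}
for a suitable time $p\in[t_0,t]$. The two inequalities hold because the flow is a limit of steps that rescale an entry, or add to it a positive multiple of a neighbor. For the equality, we take~$p$ in a time interval on which no entry of~$x$ changes its sign. The zero entries that could separate $s_c^-$ from $s_c^+$ then receive no input from the other entries, and irreducibility rules this out. The argument applies to any locally integrable~$A(\cdot)$ (Thm.~\ref{thm:main}). It yields the theorem of~\cite{bszm} (Thm.~\ref{thm:cont}), and an exact criterion in the measurable case, for which~\cite{bszm} gives a sufficient condition.

The characterization by odd minors is no longer needed for this, but it is important in its own right. It continues work of Schoenberg and Whitney~\cite{sw} and Karlin~\cite[Ch.~5]{karlin}; see~\cite{cy} for recent results in the non-cyclic case. We give it a short proof as well (Thms.~\ref{thm:order} and~\ref{thm:matrix}). The proof in~\cite{bszm} starts from a theorem of Gantmacher and Krein~\cite[Ch.~V]{gk} on sign variations in a subspace, and adds an exchange argument for columns and a splitting of vectors into blocks. We replace all three by one determinant, regarded as a function on a convex set.

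Several of our ingredients are known. The effect of an elementary bidiagonal matrix on sign variations, and the monotonicity of both non-cyclic counts under a nonsingular totally nonnegative matrix, are classical; see~\cite[Ch.~4]{fj} and~\cite[Sec.~2.2]{ms}. These sources also note that the strong inequality follows if the vector or its image has no zero entries. Building totally nonnegative matrices from infinitesimal tridiagonal steps goes back to Loewner~\cite{loewner}. The closest precedent that we know for the equality in~\eqref{eq:chain} is due to Weiss and Margaliot~\cite{wms}, who combine a weak VDP for tridiagonal systems with the observation that positive couplings prevent an end entry from vanishing on a time interval. Polynomials with prescribed sign changes are a standard device in the theory of Chebyshev systems, and the duality between few sign variations in a subspace and many in its orthogonal complement is due to Gantmacher and Krein (see also~\cite{karp}). Our contribution is the reduction~\eqref{eq:chain} together with the proof of its middle step, and the use of Lemma~\ref{lem:det} below.

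Section~\ref{sec:pre} collects the definitions and some elementary facts. Section~\ref{sec:main} treats matrices first and differential systems second. The two parts are independent, so a reader interested only in the main theorem can skip to Section~\ref{sec:dyn}. Section~\ref{sec:conc} contains closing remarks.

Throughout, $n\ge2$, as for $n=1$ there are no sign variations. A prime denotes transposition, $e^1,\dots,e^n$ is the canonical basis of~$\R^n$, and $E_{ij}:=e^i(e^j)'$. The minor of~$A$ with row set~$\alpha$ and column set~$\beta$ is~$A(\alpha|\beta)$, and $\|\cdot\|$ is the Euclidean operator norm. A \emph{Metzler} matrix is one with no negative entry off the diagonal. A matrix~$B$ is \emph{reducible} if there is a nonempty proper subset $Z$ of $\{1,\dots,n\}$ such that $b_{ij}=0$ for all $i\in Z$ and $j\notin Z$. Otherwise it is \emph{irreducible}.

\section{Preliminaries}\label{sec:pre}

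\subsection{Counting sign variations}

For $\varepsilon\in\{-1,1\}^n$, let $\sigma(\varepsilon)$ [$\sigma_c(\varepsilon)$] be the number of indexes~$i$ in $\{1,\dots,n-1\}$ [$\{1,\dots,n\}$] such that $\varepsilon_i\ne\varepsilon_{i+1}$, where $\varepsilon_{n+1}:=\varepsilon_1$. The sign vectors compatible with $x\in\R^n$ form the set
\[
S(x):=\{\varepsilon\in\{-1,1\}^n:\ \varepsilon_ix_i\ge0\text{ for all }i\}.
\]
Define
\[
s_c^-(x):=\min_{\varepsilon\in S(x)}\sigma_c(\varepsilon),\qquad
s_c^+(x):=\max_{\varepsilon\in S(x)}\sigma_c(\varepsilon),
\]
and define $s^-(x)$ and $s^+(x)$ in the same way from~$\sigma$.

These are the counts used in~\cite{bszm}. In particular, the minimum is the number of sign changes that remain when the zero entries are deleted: filling in the zeros cannot lower this number, and giving each run of zeros the sign of an adjacent nonzero entry does not raise it. Since $\sigma_c$ is even and $\sigma_c-\sigma\in\{0,1\}$,
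\begin{equation}\label{eq:round}
s_c^\pm(x)=2\lceil s^\pm(x)/2\rceil .
\end{equation}
If $y$ is close enough to~$x$ then $S(y)\subseteq S(x)$, so
\begin{equation}\label{eq:near}
s_c^-(x)\le s_c^-(y)\le s_c^+(x)\quad\text{for all $y$ near $x$}.
\end{equation}

\begin{Definition}
A matrix $A\in\R^{n\times n}$ has the \emph{strong cyclic VDP}~(SCVDP) if $s_c^+(Ax)\le s_c^-(x)$ for all $x\ne0$. It is \emph{strictly sign-regular of order~$k$}~($SSR_k$) if its minors of order~$k$ are all positive or all negative.
\end{Definition}

\subsection{Transition matrices and sign patterns}

Let $A:(a,b)\to\R^{n\times n}$ be locally integrable. Solutions of~\eqref{eq:ltv} are locally absolutely continuous and satisfy the equation almost everywhere~(a.e.). By standard theory (see, e.g.,~\cite[App.~C]{sontag}), they are given by $x(t)=\Phi(t,t_0)x(t_0)$. The transition matrix $\Phi(t,t_0)$ is nonsingular, and for $t\geq t_0$ it is the sum of the Peano-Baker series
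\begin{equation}\label{eq:pb}
\Phi(t,t_0)=I+\sum_{m\ge1}\ \int_{t_0\le\tau_m\le\dots\le\tau_1\le t}A(\tau_1)\cdots A(\tau_m)\,d\tau_m\cdots d\tau_1 .
\end{equation}
The $m$th term has norm at most $(\int_{t_0}^t\|A\|)^m/m!$. In this notation, \eqref{eq:ltv} is a CVDDS on~$(a,b)$ iff $\Phi(t,t_0)$ has the SCVDP whenever $a<t_0<t<b$.

The time~$p$ in~\eqref{eq:chain} will come from the following observation.

\begin{Lemma}\label{lem:freeze}
Let $v:[t_0,t]\to\R^m$ be continuous, with $t_0<t$. There is an interval $[p,q]\subseteq[t_0,t]$, with $p<q$, on which each entry of~$v$ is always positive, always negative, or always zero.
\end{Lemma}

{\sl Proof of Lemma~\ref{lem:freeze}.}
Take a time at which the number of nonzero entries of~$v$ is largest. At nearby times these entries keep their signs, and by maximality the other entries remain zero.\hfill$\square$

\section{Main Results}\label{sec:main}

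\subsection{Sign regularity of a single order}

We start with~\cite[Thm.~1]{bszm}.

\begin{Theorem}\label{thm:order}
For a nonsingular $A\in\R^{n\times n}$ and $k\in\{1,\dots,n\}$, the two statements below are equivalent.
\begin{enumerate}[(1)]
\item If $x\ne0$ and $s^-(x)<k$ then $s^+(Ax)<k$.
\item $A$ is $SSR_k$.
\end{enumerate}
\end{Theorem}

Let $V\in\R^{n\times k}$ be the Vandermonde matrix with entries $v_{ij}=i^{j-1}$. Thus $Vc$ lists the values at $1,\dots,n$ of the polynomial of degree less than~$k$ with coefficient vector~$c$. Let~$\D$ be the set of nonnegative diagonal $n\times n$ matrices with at least~$k$ positive entries. This set is convex.

\begin{Lemma}\label{lem:det}
A matrix $A\in\R^{n\times n}$ is $SSR_k$ iff $V'D_1AD_2V$ is nonsingular for all $D_1,D_2\in\D$.
\end{Lemma}

\begin{Example}
For $k=1$ the matrix~$V$ is a column of ones. The lemma then says that the entries of~$A$ have one strict sign iff $u'Av\ne0$ for all nonzero vectors $u,v$ with nonnegative entries.
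\end{Example}

{\sl Proof of Lemma~\ref{lem:det}.}
For an $n\times k$ matrix~$M$, write $M_\alpha$ for its minor of order~$k$ with row set~$\alpha$. By the Cauchy-Binet formula,
\[
\det(V'D_1AD_2V)=\sum_{|\alpha|=|\beta|=k}(D_1V)_\alpha\,A(\alpha|\beta)\,(D_2V)_\beta .
\]
Every Vandermonde determinant $V_\alpha$ is positive. Hence, for $D\in\D$, the numbers $(DV)_\alpha=V_\alpha\prod_{i\in\alpha}d_{ii}$ are nonnegative and not all zero. The sum is therefore nonzero if $A$ is~$SSR_k$. Conversely, if the sum has no zero on the convex set $\D\times\D$ then it has a constant sign there. When the diagonals of $D_1,D_2$ are the indicator vectors of $\alpha,\beta$, the sum equals $V_\alpha A(\alpha|\beta)V_\beta$. So every $A(\alpha|\beta)$ has that sign.\hfill$\square$

\medskip
{\sl Proof of Thm.~\ref{thm:order}.}
Both statements are true when $k=n$, so let $k<n$. For a sign vector~$\varepsilon$,
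\begin{equation}\label{eq:poly}
\sigma(\varepsilon)<k\ \implies\ \text{there is $c\in\R^k$ with $\varepsilon_i(Vc)_i>0$ for all $i$}.
\end{equation}
Indeed, take plus or minus the monic polynomial whose roots are the points $i+\frac12$ with $i<n$ and $\varepsilon_i\ne\varepsilon_{i+1}$.

Suppose that (1) holds and (2) fails. By Lemma~\ref{lem:det}, $V'D_1AD_2Vz=0$ for some $D_1,D_2\in\D$ and $z\ne0$. A nonzero polynomial of degree less than~$k$ has fewer than~$k$ roots, so $x:=D_2Vz$ satisfies $x\ne0$ and $s^-(x)<k$. Hence $y:=Ax$ satisfies $s^+(y)<k$. Apply~\eqref{eq:poly} to any $\varepsilon\in S(y)$. Since $V'D_1y=0$,
\[
\sum_{i=1}^n (D_1)_{ii}(Vc)_i\,y_i=0 .
\]
Every term is nonnegative, so $y_i=0$ whenever $(D_1)_{ii}>0$. Thus $y$ has at least~$k$ zero entries. Some element of~$S(y)$ alternates along $k$ of these positions together with one further position. This gives $s^+(y)\ge k$, a contradiction.

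Now suppose that (2) holds and (1) fails. Then there are $x\ne0$, $\varepsilon\in S(x)$ and $\eta\in S(Ax)$ with $\sigma(\varepsilon)<k\le\sigma(\eta)$. To remove the zero entries, let $\delta>0$ and set
\[
u:=x+\delta\varepsilon,\qquad y:=Ax+\delta\eta,\qquad \tilde A:=A+\frac{(y-Au)u'}{u'u}.
\]
The vectors $u,y$ have the strict signs $\varepsilon,\eta$, and $\tilde Au=y$. Since $x\ne0$, we have $\tilde A\to A$ as $\delta\to0$, so we can fix~$\delta$ such that $\tilde A$ is~$SSR_k$. By~\eqref{eq:poly}, $u=D_2Vc$ for some $D_2\in\D$ and $c\ne0$.

Choose $i_0<\dots<i_k$ along which $y$ alternates in sign. Define $w\in\R^n$ by $w_{i_m}:=\prod_{\ell\ne m}(i_m-i_\ell)^{-1}$, with all other entries zero. For a polynomial~$f$, the sum $\sum_iw_if(i)$ is the coefficient of degree~$k$ in its Lagrange interpolant at $i_0,\dots,i_k$. This coefficient vanishes if $\deg f<k$, so $V'w=0$. The numbers $w_{i_m}$ also alternate in sign, so $D_1:=\diag(|w_i/y_i|)\in\D$ satisfies $D_1y=\pm w$. Hence $V'D_1\tilde AD_2Vc=\pm V'w=0$, which contradicts Lemma~\ref{lem:det}.\hfill$\square$

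\subsection{Matrices with a cyclic VDP}

Taking all the odd orders together gives~\cite[Thm.~2]{bszm}. This short deduction is the same as in~\cite{bszm}.

\begin{Theorem}\label{thm:matrix}
A nonsingular $A\in\R^{n\times n}$ has the SCVDP iff it is $SSR_k$ for every odd $k\in\{1,\dots,n\}$.
\end{Theorem}

{\sl Proof of Thm.~\ref{thm:matrix}.}
The cyclic counts are even, so $s_c^+(Ax)\le s_c^-(x)$ iff $s_c^-(x)<k$ implies $s_c^+(Ax)<k$ for every odd $k\geq 1$. For odd~$k$, \eqref{eq:round} shows that $s_c^\pm<k$ iff $s^\pm<k$. The implication is automatic if $k>n$, and Thm.~\ref{thm:order} applies if $k\le n$.\hfill$\square$

\subsection{Differential systems with a cyclic VDP}\label{sec:dyn}

We come to the main theorem. From here on, only the material in Section~\ref{sec:pre} is used.

\begin{Theorem}\label{thm:main}
For a locally integrable $A:(a,b)\to\R^{n\times n}$, the two statements below are equivalent.
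\begin{enumerate}[(1)]
\item $A(t)\in\Q$ for almost all~$t$, and $\int_p^qA(\tau)\,d\tau$ is irreducible whenever $a<p<q<b$.
\item The system~\eqref{eq:ltv} is a CVDDS on $(a,b)$.
\end{enumerate}
\end{Theorem}

\begin{Example}\label{exa:switch}
Let $T\subset(a,b)$ be a measurable set such that both $T$ and its complement meet every subinterval in a set of positive measure. Take $n=3$, $A(t)=E_{12}+E_{23}$ for $t\in T$, and $A(t)=E_{31}$ for $t\notin T$. Entries $(1,2)$, $(2,3)$ and $(3,1)$ of $\int_p^qA$ are positive for all $p<q$. The system is thus a CVDDS, although $A(t)$ is reducible at every time.
\end{Example}

We first establish the two inequalities in~\eqref{eq:chain}. They do not require irreducibility.

\begin{Proposition}\label{prop:weak}
If $A(\cdot)$ is locally integrable and $A(t)\in\Q$ for almost all~$t$, then $s_c^-(x(t))$ and $s_c^+(x(t))$ are nonincreasing along every solution of~\eqref{eq:ltv}.
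\end{Proposition}

{\sl Proof of Proposition~\ref{prop:weak}.}
Call $G=I+cE_{ij}$ \emph{elementary} if $cE_{ij}\in\Q$ and $|c|<1$. For such a matrix,
\begin{equation}\label{eq:elem}
s_c^-(Gx)\le s_c^-(x)\quad\text{for all }x\in\R^n .
\end{equation}
If $i=j$ or $c=0$, this holds because $S(Gx)=S(x)$. Otherwise $c>0$ and $j$ is a neighbor of~$i$. Let $\varepsilon\in S(x)$ attain $s_c^-(x)$. If $\varepsilon\in S(Gx)$, we are done. If not, then $\varepsilon_i(x_i+cx_j)<0$, which forces $\varepsilon_j=-\varepsilon_i$. Flipping $\varepsilon_i$ gives an element of $S(Gx)$. The flip removes the sign change between $i$ and~$j$, and creates at most one on the other side of~$i$. This proves~\eqref{eq:elem}.

Fix $t_0<t$ and write $\Phi:=\Phi(t,t_0)$. The usual splitting estimate shows that $\Phi$ is a limit of products of elementary matrices. In detail, let $\mu(\tau):=\sum_{i,j}|a_{ij}(\tau)|\ge\|A(\tau)\|$ and $L:=\int_{t_0}^t\mu$. For an integer $N>L$, cut $[t_0,t]$ into consecutive intervals $J_1,\dots,J_N$ with $\int_{J_k}\mu=h:=L/N<1$. Let $\Phi_k$ be the transition matrix across~$J_k$, and set
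\[
B_k:=\int_{J_k}A(\tau)\,d\tau\in\Q,\qquad F_k:=\prod_{i,j}\big(I+(B_k)_{ij}E_{ij}\big),
\]
with the factors in any order. Each factor is elementary. The expansion of this product and the series~\eqref{eq:pb} for~$\Phi_k$ both begin with $I+B_k$, and in both the part of degree~$m$ has norm at most $h^m/m!$. Hence $\|F_k\|,\|\Phi_k\|\le\exp(h)$ and $\|F_k-\Phi_k\|\le2h^2$. Replacing the factors of $\Phi=\Phi_N\cdots\Phi_1$ one at a time gives
\[
\|\Phi-F_N\cdots F_1\|\le 2Nh^2\exp(L)=2L^2\exp(L)/N .
\]
For any $x\in\R^n$ and all large~$N$, \eqref{eq:near} and~\eqref{eq:elem} now yield
\[
s_c^-(\Phi x)\le s_c^-(F_N\cdots F_1x)\le s_c^-(x).
\]

For the upper count, let $\varepsilon\in S(\Phi x)$ attain $s_c^+(\Phi x)$, and set $y:=x+\delta\Phi^{-1}\varepsilon$ with $\delta>0$ small. Then $S(\Phi y)=\{\varepsilon\}$. By the inequality just proved and~\eqref{eq:near},
\[
s_c^+(\Phi x)=s_c^-(\Phi y)\le s_c^-(y)\le s_c^+(x),
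\]
as required.\hfill$\square$

\medskip
{\sl Proof of Thm.~\ref{thm:main}.}
Assume (1). Let $x(\cdot)$ be a nontrivial solution, and fix $t_0<t$. By Lemma~\ref{lem:freeze}, the sign pattern of~$x$ is constant on some $[p,q]\subseteq[t_0,t]$ with $p<q$. Define
\[
Z:=\{i:\ x_i=0\text{ and }x_{i-1}x_{i+1}\ge0\text{ on }[p,q]\}.
\]
We claim that $Z$ is empty. Let $i\in Z$. Then
\[
0=\dot x_i=\sum_{j\text{ a neighbor of }i}a_{ij}x_j\quad\text{a.e. on }[p,q].
\]
The terms of this sum cannot have opposite signs, so each vanishes a.e. If $j$ is a neighbor of~$i$ then $x_{j-1}x_{j+1}=0$, as one of the factors is~$x_i$. So either $j\in Z$, or $x_j$ is nonzero on $[p,q]$ and then $a_{ij}=0$ a.e. there. Together with $A(\tau)\in\Q$, this shows that
\[
\int_p^qa_{ij}(\tau)\,d\tau=0\quad\text{for all }i\in Z,\ j\notin Z .
\]
Since $x(p)\ne0$, the set $Z$ is not all of $\{1,\dots,n\}$. By irreducibility, it is empty.

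Thus every zero entry of $x(p)$ lies between a positive and a negative entry. Whichever sign it is given, it differs from exactly one of them. Hence $s_c^+(x(p))=s_c^-(x(p))$. Proposition~\ref{prop:weak} supplies the rest of~\eqref{eq:chain}, so (2) holds.

Conversely, assume (2). For $t>t_0$ we have $s_c^+(\Phi(t,t_0)e^j)\le s_c^-(e^j)=0$, so the entries in column~$j$ of $\Phi(t,t_0)$ are nonzero and have a common sign. The diagonal entry is continuous in~$t$ and starts at one. Therefore
\begin{equation}\label{eq:pos}
\text{all the entries of $\Phi(t,t_0)$ are positive for $t>t_0$.}
\end{equation}
Let $\tau$ be a time at which a fixed fundamental matrix~$X$ satisfies $\dot X(\tau)=A(\tau)X(\tau)$. Almost every~$\tau$ has this property, and
\begin{equation}\label{eq:first}
\Phi(\tau+h,\tau)=X(\tau+h)X(\tau)^{-1}=I+hA(\tau)+o(h).
\end{equation}
By~\eqref{eq:pos}, $A(\tau)$ is Metzler. Suppose that $a_{ij}(\tau)>0$ for some $j\notin\{i-1,i,i+1\}$. Let
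\[
v:=e^j-\delta(e^{i-1}+e^{i+1}),
\]
with $\delta>0$ so small that $(A(\tau)v)_i>0$. The indexes $i-1,i,i+1,j$ are distinct and appear in this order on the ring. By~\eqref{eq:first}, for small $h>0$ the corresponding entries of $\Phi(\tau+h,\tau)v$ have the signs $-,+,-,+$. So $s_c^+(\Phi(\tau+h,\tau)v)\ge4$, whereas $s_c^-(v)=2$. This contradiction shows that $A(\tau)\in\Q$.

Finally, suppose that $\int_p^qA$ is reducible for some $p<q$. As $A(\tau)$ is Metzler a.e., there is a nonempty proper set of indexes~$Z$ such that $a_{ij}=0$ a.e. on $[p,q]$ for all $i\in Z$, $j\notin Z$. On $[p,q]$ the entries $x_i$, $i\in Z$, then solve a homogeneous linear system of their own. If they vanish at time~$p$, they also vanish at time~$q$. Taking $x(p)=e^j$ with $j\notin Z$ contradicts~\eqref{eq:pos}. So (1) holds.\hfill$\square$

\subsection{The case $A(t)$ continuous}

For continuous coefficients, Thm.~\ref{thm:main} becomes~\cite[Thm.~6]{bszm}.

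\begin{Theorem}\label{thm:cont}
For a continuous $A:(a,b)\to\R^{n\times n}$, the two statements below are equivalent.
\begin{enumerate}[(1)]
\item $A(t)\in\Q$ for all~$t$, and every interval $[p,q]$ with $a<p<q<b$ contains a time~$t^*$ at which $A(t^*)$ is irreducible.
\item The system~\eqref{eq:ltv} is a CVDDS on $(a,b)$.
\end{enumerate}
\end{Theorem}

In particular, a constant matrix~$A$ defines a CVDDS iff it is an irreducible element of~$\Q$. This is~\cite[Thm.~5]{bszm}.

\medskip
{\sl Proof of Thm.~\ref{thm:cont}.}
If (1) holds then each off-diagonal entry that is positive at~$t^*$ has a positive integral over $[p,q]$. So $\int_p^qA$ is irreducible, and Thm.~\ref{thm:main} gives~(2). If (2) holds then, by Thm.~\ref{thm:main}, $A(t)$ lies in the closed set~$\Q$ for almost all~$t$, and hence for all~$t$. Apply Lemma~\ref{lem:freeze} to the entries of~$A$ on $[p,q]$. On the resulting subinterval~$J$, the matrix $A(t)$ has the same zero entries as $\int_JA$, which is irreducible by Thm.~\ref{thm:main}.\hfill$\square$

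\begin{Remark}
The sufficient condition for measurable coefficients in~\cite[Thm.~7]{bszm} also follows. Suppose that $A(t)$ is an irreducible element of~$\Q$ for almost all~$t$. A zero off-diagonal block of $\int_p^qA$ would be a zero block of $A(t)$ a.e. on $[p,q]$, so statement~(1) of Thm.~\ref{thm:main} holds. The uniform lower bound on the nonzero entries assumed in~\cite{bszm} can thus be dropped. Example~\ref{exa:switch} shows that pointwise irreducibility is not necessary either.
\end{Remark}

\section{Conclusions}\label{sec:conc}

The strong cyclic VDP of a differential system splits into two simple facts. The sign structure of~$\Q$ makes each of the two counts nonincreasing, and irreducibility makes them agree somewhere in every time interval. Because we are free to choose that time, we never have to follow a solution through a degenerate zero or to track the minors of the transition matrix. This is also why local integrability of the coefficients is enough.

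A natural next question is whether the same splitting shortens the analysis of cyclic systems with delays. The state space is then infinite-dimensional and the solution operator need not be invertible, so both Lemma~\ref{lem:freeze} and our treatment of the upper count would need replacements.

\end{document}
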